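\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}

\title[Loop algebras, loop modules and binomial submodules]
{Loop algebras, loop modules\\ and binomial submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazorchuk and Zhao realized graded simple Lie algebras, and graded
simple modules, as loop algebras and loop modules. We give short
proofs of their theorems. For a Lie algebra graded by a finite abelian
group, over a field with enough roots of unity, it suffices to take any
maximal ideal and to evaluate one character sum. For an arbitrary
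abelian group and an algebraically closed field, under their bound on
the dimension, it suffices to take a proper submodule which is maximal
among those spanned by differences of two homogeneous elements. No
centroids, graded division algebras or cocycles are needed. We also show
that their remaining assertion, on modules graded by a finite group, is
false as stated, and we give a criterion which replaces it.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

\subsection{General overview}\label{s1.1}

A Lie algebra or a module graded by an abelian group $Q$ can be graded
simple without being simple. The standard examples come from the loop
construction, which turns a simple object graded by a quotient $Q/P$
into a $Q$-graded object. This paper is about the converse problem of
showing that there are no other examples.

Allison, Berman, Faulkner and Pianzola solved this problem for
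graded-central-simple algebras with split centroid, see
\cite[Theorem~7.1.1]{ABFP}. Billig and Lau \cite{BL} described graded
simple modules through the images of their homogeneous components in a
simple quotient. Mazorchuk and Zhao \cite{MZ} gave loop realizations, of
both algebras and modules, under hypotheses which involve only the
group, the field and the dimension. Later, Elduque and Kochetov
\cite{EK} extended the method of \cite{ABFP} to modules, Elduque
\cite{E} treated non-split centroids by means of cocycle twists, and
Ryan \cite{R} gave an iterative version of the construction for finite
groups and finite dimensional modules.

For arbitrary $Q$, the proofs in \cite{ABFP,MZ,EK} follow a common
pattern. One shows that the homogeneous endomorphisms span a graded
division algebra with components of dimension at most one, chooses a
maximal commutative graded subalgebra, identifies the latter with a
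group algebra by splitting a symmetric $2$-cocycle, and proves that the
quotient by the action of the augmentation ideal is simple. Our aim is
to reach the theorems of \cite{MZ} without this structure theory, by
choosing the kernel of the simple quotient directly.

\subsection{Notation and setup}\label{s1.2}

We work over a field $\Bbbk$, and $Q$ is an abelian group written
additively. We fix a $Q$-graded Lie algebra
$\g=\bigoplus_{\alpha\in Q}\g_\alpha$ and denote by
$U=\bigoplus_{\alpha\in Q}U_\alpha$ its universal enveloping algebra.
Dimensions are cardinal numbers. The zero vector counts as homogeneous.

We call a graded $\g$-module $W$ \emph{graded simple} when $\g W\neq0$
and its only graded submodules are $0$ and $W$. The algebra $\g$ is
\emph{graded simple} when its adjoint module is. For graded simple $W$,
the graded submodules $\g W$ and $Uw$, where $0\neq w\in W_\alpha$, are
equal to $W$. In particular,
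\begin{equation}\label{eq1}
U_\delta\, w=W_{\alpha+\delta}\qquad\text{for all }\delta\in Q.
\end{equation}
Thus a submodule of $W$, graded or not, is proper exactly when it
contains no nonzero homogeneous element. Hence the union of a chain of
proper submodules is proper.

For a subgroup $P\subset Q$, we write $\bar\alpha=\alpha+P$. Every
$Q$-graded space $W$ is also $Q/P$-graded, with
$W_{\bar\alpha}=\bigoplus_{\gamma\in P}W_{\alpha+\gamma}$.

\subsection{Results and structure of the paper}\label{s1.3}

Loop algebras and loop modules are recalled in Section~\ref{s2}. As in
\cite{MZ}, these terms always refer to the construction applied to a
\emph{simple} algebra or module. The main result of \cite{MZ} consists
of four assertions.
\begin{enumerate}[(A)]
\item If $Q$ is finite and $\Bbbk$ contains a primitive $|Q|$-th root
of unity, then a graded simple $\g$ is a loop algebra.
\item If $\Bbbk$ is algebraically closed, then a graded simple $\g$ with
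$\dim\g<|\Bbbk|$ is a loop algebra.
\item If $\Bbbk$ is algebraically closed, then a graded simple
$\g$-module $W$ is a loop module provided that $\dim\g<|\Bbbk|$ or
$\dim W<|\Bbbk|$.
\item For $Q$ and $\Bbbk$ as in (A), every graded simple $\g$-module is
a loop module.
\end{enumerate}
In (C), the first bound is the one in the abstract of \cite{MZ} and the
second is the one in \cite[Theorem~31]{MZ}. We cover both.

In Section~\ref{s3} we prove (A), in the more general form of
\cite[Theorem~11]{MZ}, see Theorem~\ref{thmA}. The action of the
character group and the choice of $P$ as the annihilator of a stabilizer
are taken from \cite{MZ}. Most of the work there goes into finding a
simple ideal and decomposing $\g$ into its translates. We use a simple
quotient instead, which exists by Zorn's lemma.

In Section~\ref{s4} we prove (B) and (C) by a single argument, see
Theorem~\ref{thmBC}. It rests on the notion of a binomial submodule,
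which is modelled on the binomial ideals of Eisenbud and Sturmfels.
Lemma~\ref{binomial} is an analogue of their description of binomial
ideals in Laurent polynomial rings, see \cite[Section~2]{ES}. We retain
two known devices. One is the endomorphism attached to an element of
minimal support, as in \cite[Lemma~4.2.2]{ABFP} and
\cite[Section~7]{MZ}. The other is the cardinality argument of Amitsur
\cite{A} and Dixmier \cite{D}, which also underlies
\cite[Theorem~14]{MZ}. Both are written out in full. The only result we
quote is Quillen's lemma \cite{Qu}. It is needed just for the part of (C)
which \cite[Theorem~31]{MZ} does not reach, namely when $\Bbbk$ is
countable, $\g$ is finite dimensional and $W$ is not.

Assertion (D), which is \cite[Theorem~24]{MZ}, is false. In
Section~\ref{s5} we characterize loop modules over an arbitrary field,
give a four-dimensional counterexample to (D), see
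Example~\ref{counter}, and prove (D) for multiplicity free modules. The
isomorphism problem for loop algebras and loop modules, which is also
studied in \cite{ABFP,MZ,EK}, is not considered here.

\section{Loop algebras and loop modules}\label{s2}

\subsection{Construction}\label{s2.1}

Let $P$ be a subgroup of $Q$, and let $t^\alpha$, for $\alpha\in Q$, be
the standard basis of the group algebra $\Bbbk Q$. For a $Q/P$-graded
Lie algebra $\fa$ and a $Q/P$-graded $\g$-module $V$, put
\begin{displaymath}
\g(Q,P,\fa)=\bigoplus_{\alpha\in Q}\fa_{\bar\alpha}\otimes t^\alpha,
\qquad
M(Q,P,V)=\bigoplus_{\alpha\in Q}V_{\bar\alpha}\otimes t^\alpha .
\end{displaymath}
The first space is a $Q$-graded Lie algebra with
$[x\otimes t^\alpha,y\otimes t^\beta]=[x,y]\otimes t^{\alpha+\beta}$.
The second is a $Q$-graded $\g$-module with
$x(v\otimes t^\beta)=xv\otimes t^{\alpha+\beta}$, for $x\in\g_\alpha$.
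When $\fa$ and $V$ are simple, we speak of a \emph{loop algebra} and a
\emph{loop module}.

In \cite{MZ}, the grading of $V$ is called \emph{extendable} if there
are subspaces $X_\alpha\subset V_{\bar\alpha}$, at least one of them
proper, such that $V=\sum_\alpha X_\alpha$ and
$\g_\beta X_\alpha\subset X_{\alpha+\beta}$. In that case
$\bigoplus_\alpha X_\alpha\otimes t^\alpha$ is a nonzero proper graded
submodule of $M(Q,P,V)$. So, whenever a graded simple module is
isomorphic to $M(Q,P,V)$, the grading of $V$ is automatically
nonextendable.

\subsection{Recognition}\label{s2.2}

\begin{lemma}\label{recognition}
Let $W$ be a $Q$-graded simple module, $N$ a proper $Q/P$-graded
submodule and $\pi:W\to V=W/N$ the projection. Assume that
\begin{equation}\label{eq2}
\pi(W_\alpha)=V_{\bar\alpha}\qquad\text{for all }\alpha\in Q.
\end{equation}
Then $W\cong M(Q,P,V)$ as $Q$-graded modules. If $W$ is the adjoint
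module, then $\g\cong\g(Q,P,\g/N)$ as $Q$-graded Lie algebras.
\end{lemma}

\begin{proof}
Send $w\in W_\alpha$ to $\pi(w)\otimes t^\alpha$. This defines a module
homomorphism of degree zero. It is injective since $N\cap W_\alpha=0$,
and surjective by \eqref{eq2}. In the adjoint case it preserves brackets
because $\pi$ does.
\end{proof}

\section{Graded simple Lie algebras: finite grading groups}\label{s3}

\subsection{Preliminaries}\label{s3.1}

In this section $Q=Q_0\times Q_1$, where $Q_0$ is finite and $\Bbbk$
contains a primitive $|Q_0|$-th root of unity. Further, $W$ is a graded
simple module all of whose submodules are $Q_1$-graded. For assertion
(A) one takes $Q_1=0$, and the last condition is then empty.

Let $G$ be the group of characters $Q\to\Bbbk^*$ which are trivial on
$Q_1$. Its order $|Q_0|$ is nonzero in $\Bbbk$, and
$\sum_{f\in G}f(\gamma)=0$ for $0\neq\gamma\in Q_0$. The group $G$ acts
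on $W$ by $\tau_f(w)=f(\alpha)w$, for $w\in W_\alpha$. This action
permutes the submodules, since $\tau_f(xw)=f(\beta)x\tau_f(w)$ for
$x\in\g_\beta$.

\begin{lemma}\label{average}
Let $N$ be a proper submodule of $W$ and $H$ its stabilizer in $G$. Put
\begin{displaymath}
P=\{\gamma\in Q_0: f(\gamma)=1\text{ for all }f\in H\},\qquad
J=\bigcap_{f\in G\setminus H}\tau_f(N),
\end{displaymath}
where an empty intersection means $W$. If $N+J=W$, then $N$ is
$Q/P$-graded and \eqref{eq2} holds.
\end{lemma}

\begin{proof}
The common eigenspaces of $H$ on $W$ are the components of the grading
by $Q_0/P$. The submodules $N$ and $J$ are $H$-stable and $Q_1$-graded,
so they are graded by $Q_0/P\times Q_1=Q/P$. As $N+J=W$, every element
of $V_{\bar\alpha}$ therefore has the form $\pi(w)$ with
$w\in J\cap W_{\bar\alpha}$. The component $w_\alpha$ of $w$ in
$W_\alpha$ satisfies
\begin{displaymath}
|G|\,w_\alpha=\sum_{f\in G}f(\alpha)^{-1}\tau_f(w).
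\end{displaymath}
The summands with $f\in H$ are equal to $w$. Those with $f\notin H$ lie
in $N$, because $w\in\tau_{f^{-1}}(N)$. Hence
$|G|\,\pi(w_\alpha)=|H|\,\pi(w)$. As $|H|$ divides $|G|$, it is nonzero
in $\Bbbk$, and we get $\pi(w)\in\pi(W_\alpha)$.
\end{proof}

\subsection{Classification}\label{s3.2}

\begin{theorem}\label{thmA}
Let $Q=Q_0\times Q_1$, where $Q_0$ is finite and $\Bbbk$ contains a
primitive $|Q_0|$-th root of unity. Let $\g$ be a $Q$-graded simple Lie
algebra all of whose ideals are $Q_1$-graded. Then
$\g\cong\g(Q,P,\fa)$ for some subgroup $P\subset Q_0$ and some simple
Lie algebra $\fa$ graded by $Q/P$. One can take $\fa=\g/N$ for any
maximal ideal $N$.
\end{theorem}

\begin{proof}
By Subsection~\ref{s1.2} and Zorn's lemma, $\g$ has a maximal ideal $N$.
Put $\fa=\g/N$. Since $[\g,\g]=\g$, we have $[\fa,\fa]=\fa$, and $\fa$
is simple.

We apply Lemma~\ref{average} to the adjoint module. For $f\notin H$, the
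maximal ideal $\tau_f(N)$ differs from $N$, so it projects onto $\fa$.
If two ideals $A$ and $B$ project onto $\fa$, then so does $A\cap B$,
as it contains $[A,B]$. Since $G$ is finite, $J$ projects onto $\fa$,
that is, $N+J=\g$. Lemmata~\ref{average} and~\ref{recognition} now give
the required isomorphism.
\end{proof}

\section{Graded simple Lie algebras and modules:\\ arbitrary grading groups}\label{s4}

\subsection{Auxiliary lemmata}\label{s4.1}

Now $Q$ is arbitrary. A \emph{binomial} in a graded module is a
difference of two homogeneous elements, possibly of different degrees.
We call a submodule \emph{binomial} if it is spanned by binomials. The
first lemma holds over any field.

\begin{lemma}\label{binomial}
Let $N$ be a proper binomial submodule of a $Q$-graded simple module
$W$. Then there is a subgroup $P\subset Q$ such that $N$ is $Q/P$-graded
and the projection $\pi:W\to V=W/N$ satisfies \eqref{eq2}.
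\end{lemma}

\begin{proof}
Let $P$ be the group of periods of the map
$\alpha\mapsto\pi(W_\alpha)$, that is,
\begin{displaymath}
P=\{\gamma\in Q:\pi(W_{\alpha+\gamma})=\pi(W_\alpha)
\text{ for all }\alpha\in Q\}.
\end{displaymath}
Take a nonzero binomial $w-w'\in N$, with $w\in W_\alpha$ and
$w'\in W_\beta$. Both $w$ and $w'$ are nonzero, as $N$ is proper. By
\eqref{eq1}, for every $\delta\in Q$ we have
\begin{displaymath}
\pi(W_{\alpha+\delta})=U_\delta\,\pi(w)=U_\delta\,\pi(w')
=\pi(W_{\beta+\delta}).
\end{displaymath}
Hence $\alpha-\beta\in P$. So $N$ is spanned by $Q/P$-homogeneous
elements and is thus $Q/P$-graded. Finally,
$V_{\bar\alpha}=\sum_{\gamma\in P}\pi(W_{\alpha+\gamma})=\pi(W_\alpha)$.
\end{proof}

The hypotheses on the field enter only through the second lemma, which
does not involve gradings.

\begin{lemma}\label{spectrum}
Let $\Bbbk$ be algebraically closed and $\varphi$ an endomorphism of a
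nonzero cyclic $\g$-module $V$. If $\dim V<|\Bbbk|$ or
$\dim\g<|\Bbbk|$, then $(\varphi-c)V\neq V$ for some $c\in\Bbbk$.
\end{lemma}

\begin{proof}
Let $V=Uv$. Suppose first that $\dim V<|\Bbbk|$ and that all the maps
$\varphi-c$ are surjective. For each $c\in\Bbbk$, choose $v_c$ with
$(\varphi-c)v_c=v$. There is a nontrivial relation
$a_1v_{c_1}+\dots+a_nv_{c_n}=0$, with distinct $c_i$ and nonzero $a_i$.
Applying $\prod_j(\varphi-c_j)$ to it, we get
\begin{displaymath}
p(\varphi)v=0,\qquad\text{where}\quad
p(z)=\sum_{i}a_i\prod_{j\neq i}(z-c_j).
\end{displaymath}
As $v$ generates $V$, this gives $p(\varphi)=0$. But $p(c_1)\neq0$, so
$p$ is a nonzero constant times a product of linear factors, and
$p(\varphi)$ is surjective. This contradicts $V\neq0$.

Suppose now that $\dim\g<|\Bbbk|$. If $\dim\g$ is infinite, then
$\dim V\le\dim U=\dim\g$ and the first case applies. If $\dim\g$ is
finite, we use Quillen's lemma \cite{Qu}: every endomorphism of a simple
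module over the enveloping algebra of a finite dimensional Lie algebra
is algebraic over the base field. View $V$ as a module over
$\g\oplus\Bbbk z$, where $z$ is central and acts by $\varphi$. Being
cyclic, this module has a maximal submodule $L$. By Quillen's lemma, $z$
acts on $V/L$ by a scalar $c$, so $(\varphi-c)V\subset L$.
\end{proof}

\subsection{Classification}\label{s4.2}

\begin{theorem}\label{thmBC}
Let $Q$ be any abelian group and $\g$ a $Q$-graded Lie algebra over an
algebraically closed field $\Bbbk$.
\begin{enumerate}[$($a$)$]
\item Let $W$ be a graded simple $\g$-module, and assume that
$\dim W<|\Bbbk|$ or $\dim\g<|\Bbbk|$. Then $W\cong M(Q,P,V)$ for some
subgroup $P\subset Q$ and some simple $\g$-module $V$ with a
nonextendable $Q/P$-grading.
\item If $\g$ is graded simple and $\dim\g<|\Bbbk|$, then
$\g\cong\g(Q,P,\fa)$ for some subgroup $P\subset Q$ and some simple Lie
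algebra $\fa$ graded by $Q/P$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (b), let $W$ be the adjoint module. The zero submodule is
binomial, and the union of a chain of proper binomial submodules is
proper and binomial. By Zorn's lemma, we can choose $N$ maximal among
the proper binomial submodules of $W$. Let $P$ and $V=W/N$ be as in
Lemma~\ref{binomial}. Note that $\g V=V\neq0$. By
Lemma~\ref{recognition} and Subsection~\ref{s2.1}, both claims follow
once we show that $V$ has no nonzero proper submodule.

From here on, homogeneity in $V$ and in $U$ refers to $Q/P$. By
\eqref{eq2}, every homogeneous element of $V$ lifts to a
$Q$-homogeneous element of $W$. This has two consequences. First, every
nonzero homogeneous element generates $V$. Second, as $N$ is binomial,
the preimage in $W$ of a binomial submodule of $V$ is binomial. By the
choice of $N$, the only proper binomial submodule of $V$ is therefore
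zero.

Suppose that $L$ is a nonzero proper submodule of $V$. Choose a nonzero
$v=v_1+\dots+v_r\in L$, where the $v_i$ are nonzero and homogeneous of
distinct degrees, with $r$ as small as possible. Then $r\geq2$, as $L$
is proper. If $u\in U$ is homogeneous and $uv_1=0$, then $uv\in L$ has
fewer than $r$ nonzero components. Hence $uv=0$, and so $uv_2=0$. The
annihilator of $v_1$ in $U$ is graded, so all of it annihilates $v_2$.
Consequently,
\begin{displaymath}
\varphi(uv_1)=uv_2,\qquad u\in U,
\end{displaymath}
is a well-defined endomorphism of $V=Uv_1$, and it takes homogeneous
elements to homogeneous elements.

By Lemma~\ref{spectrum}, the submodule $(\varphi-c)V$ is proper for some
$c\in\Bbbk$. It is spanned by the binomials $\varphi(y)-cy$, with
$y\in V$ homogeneous, and it contains $v_2-cv_1\neq0$. This is a
contradiction.
\end{proof}

\section{Graded simple modules: finite grading groups}\label{s5}

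\subsection{A criterion}\label{s5.1}

It remains to discuss assertion (D). We begin with a statement which
needs no assumptions on $Q$ or $\Bbbk$.

\begin{corollary}\label{criterion}
A graded simple module $W$ is graded isomorphic to a loop module if and
only if some maximal submodule of $W$ is binomial.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemmata~\ref{binomial} and~\ref{recognition}.
Conversely, let $V$ be simple. The kernel of the epimorphism
$M(Q,P,V)\to V$ given by $v\otimes t^\alpha\mapsto v$ is a maximal
submodule. It is spanned by the elements $\sum_iv_i\otimes t^{\alpha_i}$
with $\sum_iv_i=0$ and with all $\alpha_i$ in one coset of $P$. Such an
element is the sum of the binomials
$v_i\otimes t^{\alpha_i}-v_i\otimes t^{\alpha_1}$. Finally, a graded
isomorphism, of any degree, takes binomials to binomials.
\end{proof}

\subsection{A counterexample}\label{s5.2}

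The next example is a twisted form of \cite[Example~34]{MZ}, which is
attributed there to Elduque and Kochetov. The obstruction it exhibits
can also be read off from the centralizer criterion
\cite[Proposition~3.4]{EK}.

\begin{example}\label{counter}
Let $K\supset\Bbbk$ be a field of characteristic different from $2$, and
let $a\in K$ be such that none of $a$, $1-a$ and $a(a-1)$ is a square in
$K$. The matrices
\begin{displaymath}
X=\begin{pmatrix}0&a\\1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}1&-a\\1&-1\end{pmatrix}
\end{displaymath}
satisfy
\begin{displaymath}
XY=-YX,\qquad X^2=a,\qquad Y^2=1-a,\qquad (XY)^2=a(a-1),
\end{displaymath}
and $1,X,Y,XY$ is a $K$-basis of $\mathrm{Mat}_2(K)$. Grade this algebra
by $Q=\mathbb{Z}_2\times\mathbb{Z}_2$, placing $K$, $KX$, $KY$ and $KXY$
in degrees $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$. Let
$\g=\mathfrak{gl}_2(K)$, viewed over $\Bbbk$, act on
$W=\mathrm{Mat}_2(K)$ by left multiplication. The submodules of $W$ are
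the left ideals.

Every nonzero homogeneous element is an invertible matrix, so $W$ is
graded simple. Every non-homogeneous binomial is invertible too. Indeed,
it has the form $w(1-z)$, where $w\neq0$ is homogeneous and $z$ is
homogeneous of nonzero degree, and $(1-z)(1+z)=1-z^2$ is a nonzero
element of $K$ by the choice of $a$. Hence $0$ is the only proper
binomial submodule of $W$. It is not a maximal submodule, since
$\mathrm{Mat}_2(K)$ has nonzero proper left ideals. By
Corollary~\ref{criterion}, $W$ is not isomorphic to a loop module.

Take $K=\Bbbk=\mathbb{Q}(\sqrt{-1})$ and $a=3$. The numbers $3$, $-2$
and $6$ are not squares in this field, which contains a primitive root
of unity of order $|Q|=4$. So (D) fails, with $\dim\g=\dim W=4$.

One can also take $\Bbbk=\mathbb{C}$, $K=\mathbb{C}(x)$ and $a=x$. Then
$\dim\g=\dim W=|\mathbb{C}|$. So (D) fails over $\mathbb{C}$ as well,
and the strict inequalities in Theorem~\ref{thmBC}(a) cannot be relaxed.
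\end{example}

\begin{remark}
The proof of \cite[Theorem~24]{MZ} writes $W$ as a direct sum of $r$
translates $\tau_f(N)$ of a simple submodule $N$, where $r$ is the least
number of homogeneous components of a nonzero element of $N$. In
Example~\ref{counter} we have $r\geq3$, $\dim_KN=2$ and $\dim_KW=4$, so
no such decomposition exists.
\end{remark}

We finish with a case of (D) which does hold.

\begin{corollary}
Assume that $Q$ is finite and that $\Bbbk$ contains a primitive $|Q|$-th
root of unity. If a graded simple module $W$ is a direct sum of pairwise
non-isomorphic simple submodules, then $W$ is graded isomorphic to a
loop module.
\end{corollary}

\begin{proof}
Every submodule of $W$ is the sum of some of the given summands. Let $N$
be the sum of all summands but one, say $S$. Then $N$ is maximal and
every other maximal submodule contains $S$. In the notation of
Lemma~\ref{average}, with $Q_1=0$, this gives $J\supset S$ and hence
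$N+J=W$. Now apply Lemmata~\ref{average} and~\ref{recognition}.
\end{proof}

\end{document}
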